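\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{theorema}{Theorem}
\renewcommand{\thetheorema}{\Alph{theorema}}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\Sing}{Sing}
\newcommand{\cO}{\mathcal O}

\begin{document}
\title{Lang's conjecture for mildly singular divisors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract} We prove that a smooth variety of general type of dimension at least
three, whose intersection form is nonsingular along the nef cone, contains only finitely
many mildly singular divisors which are not of general type.
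\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

All varieties are complex and projective.  Let $X$ be a smooth variety of dimension $n$,
let $H$ be an ample divisor and let $D\subset X$ be a prime divisor.  The \textbf{degree}
of $D$ is $\deg D=D\cdot H^{n-1}$.  The \textbf{canonical volume} $\vol(D)$ is the volume
of the canonical divisor of a resolution of $D$.  Thus $D$ is of general type exactly when
$\vol(D)>0$.

\begin{definition}\label{d_mild} We call $D$ \textbf{mildly singular} if its singularities
are isolated and, after blowing up once each point of $X$ where $D$ has multiplicity at
least $n$, the strict transform of $D$ has only isolated rational singularities.
\end{definition}

Smooth divisors are mildly singular.  So is any divisor with isolated singularities, each
of which is either rational or an ordinary multiple point.  There is no restriction on the
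number of these points or on their multiplicities.

\begin{theorem}\label{t_main} Let $X$ be a smooth variety of general type of dimension
$n\geq 3$.  Suppose that $\eta^{n-1}\not\equiv 0$ for every non-zero nef class $\eta\in
N^1(X)_{\mathbb R}$.

Then there is a constant $C$ such that
$$
(\deg D)^{n-1}\leq C(\vol(D)+1)
$$
for every mildly singular prime divisor $D$.  Only finitely many such divisors are not of
general type.
\end{theorem}

The hypothesis says that the real hypersurface $\{x^n=0\}\subset \mathbb P(N^1(X)_{\mathbb
R})$ has no singular point on the nef cone.  It holds if $X$ has Picard number one, and it
continues to hold if we blow up any finite set of points on such a variety.  The exponent
$n-1$ cannot be improved, see \eqref{e_sharp}.

The finiteness in \eqref{t_main} is predicted by Lang's conjecture \cite{Lang}.  For
surfaces, Bogomolov \cite{Bogomolov} proved that there are finitely many rational and
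elliptic curves when $c_1^2>c_2$.  On any surface of general type, the logarithmic
Miyaoka--Yau inequality bounds the degree of a smooth curve linearly in its genus; see Lu
and Miyaoka \cite{LM95} and Miyaoka \cite{Miyaoka08}, who also treat singular curves.  In
higher dimensions the closest earlier work known to us is \cite{LM97}.  There Lu and
Miyaoka bound divisors in terms of their Chern classes, and deduce that any variety of
general type contains finitely many smooth Fano, abelian or Calabi--Yau divisors.  A
divisor which is not of general type may have a canonical class of very large degree: it
may be ruled over a base of general type, or be far from minimal.  \eqref{t_main} covers
all of these, at the price of a hypothesis on $X$.

If the singularities of $D$ are rational then we can weaken this hypothesis:

\begin{theorem}\label{t_nodal} Let $X$ be a smooth variety of general type of dimension
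$n\geq 3$.  Suppose that every non-zero nef class $\eta$ with $\eta^{n-1}\equiv 0$
satisfies one of the following:
\begin{enumerate}
\item some cone spanned by finitely many nef classes contains every nef class close to
$\eta$, or
\item if $v\in N^1(X)_{\mathbb R}$ and $\eta^{n-2}\cdot v\equiv 0$ then $v$ is a multiple
of $\eta$.
\end{enumerate}

Then there is a constant $C$ such that
$$
\deg D\leq C(\vol(D)+1)
$$
for every prime divisor $D$ with at worst isolated rational singularities.  Only finitely
many such divisors are not of general type.
\end{theorem}

\begin{corollary}\label{c_three} Let $X$ be a smooth threefold of general type, and
suppose that every real singular point of the cubic $\{x^3=0\}\subset\mathbb
P(N^1(X)_{\mathbb R})$ is an ordinary double point.

Then $X$ contains only finitely many surfaces with at worst Du Val singularities which are
not of general type.
\end{corollary}

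With no hypothesis on the intersection form we can still say where the exceptions must
accumulate:

\begin{corollary}\label{c_limit} Let $X$ be a smooth variety of general type of dimension
$n\geq 3$, and let $D_1,D_2,\dots$ be distinct mildly singular prime divisors, none of
general type.

Then every limit point $\eta$ of the classes $D_i/\deg D_i$ is nef and satisfies
$\eta^{n-1}\equiv 0$.
\end{corollary}

For comparison, here is the full statement in codimension one:

\begin{conjecture}[Lang]\label{c_lang} A variety of general type contains only finitely
many prime divisors which are not of general type.
\end{conjecture}

We do not prove \eqref{c_lang}.  Our results say nothing about divisors with arbitrary
singularities.  For smooth divisors they leave open the varieties which fail the
hypothesis of \eqref{t_nodal}.

\section{Description of the proof}

Everything follows from one inequality, which holds on every smooth variety of general
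type of dimension at least three.

\begin{theorema}\label{t_key} Let $X$ be a smooth variety of general type of dimension
$n\geq 3$.  Let $H$ be an ample divisor such that $T_X(H)$ is globally generated and both
$H+K_X$ and $H-K_X$ are ample.  Let $\epsilon>0$ be a rational number such that
$K_X-\epsilon H$ is $\mathbb Q$-effective.

If $D$ is a mildly singular prime divisor then $D+H$ is nef, and $A=D+2H$ satisfies
$$
A^{n-1}\cdot H\leq 10n^2\left(1+\frac 2\epsilon\right)^n\left(\vol(D)+A^{n-2}\cdot H^2\right).
$$
\end{theorema}

The left hand side has degree $n-1$ in the class of $D$, whilst the error term has degree
$n-2$.  So $\vol(D)$ has to be large, unless the class of $D$ points towards a singular
point of the intersection form.

\subsection{Sketch of the proof}

The model is the classical case of a smooth rational curve $D$ on a minimal surface $X$ of
general type.  If $K_X\cdot D=k$ then $D^2=-k-2$, and the positive part of $K_X+D$ is
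$$
P=K_X+\frac k{k+2}D,\qquad\text{so that}\qquad P^2=K_X^2+\frac{k^2}{k+2}.
$$
The bundle $\Omega^1_X(\log D)$ is semistable with respect to $P$.  Bogomolov's inequality
and the Hodge index theorem give
$$
K_X^2-2c_2(X)-D^2=2\ch_2(\Omega^1_X(\log D))\leq \frac{P^2}2.
$$
The left hand side grows like $k$ and the right hand side like $k/2$, so $k$ is bounded.

The idea of applying a Chern class inequality to the logarithmic cotangent bundle is taken
from \cite{LM95}, \cite{LM97} and \cite{Miyaoka08}.  In higher dimensions one has to
choose a surface on which to evaluate the Chern classes.  If we cut by a fixed ample
divisor then we see the degree of $K_D$, which does not detect whether $K_D$ is big.  We
cut instead by the positive part $P$ of $K_X+D$, which varies with $D$.  The degree of
$K_D$ is then replaced by $D\cdot P^{n-1}$, which is at most $\vol(D)$.  In practice we
use $K_X+tD$ with $t<1$, so that the log canonical model exists by \cite{BCHM}, and then
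let $t$ tend to one.

The difficulty is that the surface $P^{n-2}$ meets the negative part $N$, over which we
have no direct control.  Differentiating the equation of $D$ shows that $K_X+tD+2H$ is
nef, \eqref{l_polar}.  It follows that $N+2H$ is nef on the surface, \eqref{l_negative},
and so the contribution of $N$ may be absorbed in the error term.

It remains to deal with the singular points.  We blow up those of large multiplicity.
Each contributes a term with the factor $(n-1)^2-(n+1)=n(n-3)$, which has the right sign
when $n\geq 3$.  At the remaining points we blow up the Jacobian ideal to make the
logarithmic cotangent sheaf locally free, and again the correction has the right sign,
\eqref{l_upper}.  This is why the number of singular points plays no role.

\begin{example}\label{e_sharp} Let $X\subset \mathbb P^{n-1}\times\mathbb P^{n-1}$ be a
general complete intersection of $n-2$ sufficiently ample divisors.  By the Lefschetz
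theorem the hyperplane classes $\alpha$ and $\beta$ span $N^1(X)_{\mathbb R}$.  They span
the nef cone, as $\alpha^n=\beta^n=0$.  Neither $\alpha^{n-1}$ nor $\beta^{n-1}$ is zero,
so that \eqref{t_main} applies.  A general member $D$ of $|k\alpha|$ is smooth, its degree
is proportional to $k$, and
$$
\vol(D)=(K_X+k\alpha)^{n-1}\cdot k\alpha=O(k^{n-1}).
$$
\end{example}

\section{Preliminaries}

\subsection{Notation and conventions}

We follow \cite{KM} for singularities of pairs.  A $\mathbb Q$-divisor is \textit{$\mathbb
Q$-effective} if it is $\mathbb Q$-linearly equivalent to an effective $\mathbb
Q$-divisor.  We write $F\succeq G$ if $F-G$ is $\mathbb Q$-effective.  We often use the
same symbol for a divisor and for its pullback by a birational morphism.  Recall that
$2\ch_2=c_1^2-2c_2$.

We fix norms on $N^1(X)_{\mathbb R}$ and $N_1(X)_{\mathbb R}$.  On the nef cone the norm
of $\alpha$ is comparable with $\alpha\cdot H^{n-1}$, and on the closed cone of curves the
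norm of $\gamma$ is comparable with $H\cdot \gamma$.  In particular, if $\alpha$ is nef
then $\alpha^{n-1}\equiv 0$ if and only if $\alpha^{n-1}\cdot H=0$.

\subsection{The volume}

We use the following facts freely, see \cite[\S 2.2]{Lazarsfeld}.  The volume is a
continuous function of the numerical class.  It does not decrease if we add a
pseudo-effective class.  For a nef class it is the top self-intersection.  Further, if
$\alpha_1,\dots,\alpha_n$ are nef and $\beta-\alpha_1$ is pseudo-effective then
$\alpha_1\alpha_2\cdots\alpha_n\leq \beta\alpha_2\cdots\alpha_n$.

\subsection{Semistability}

Let $P$ be a nef and big $\mathbb Q$-Cartier divisor on a normal variety of dimension $n$.
The \textit{slope} of a torsion free sheaf $\mathcal F$ of rank $r>0$ is $c_1(\mathcal
F)\cdot P^{n-1}/r$.  Harder--Narasimhan filtrations exist for this slope, see
\cite{Miyaoka87} and \cite{Langer}.

\begin{theorem}\label{t_bogomolov} Let $P$ be a nef and big $\mathbb Q$-divisor on a
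smooth variety of dimension $n$.  If $\mathcal F$ is a torsion free semistable sheaf of
rank $r$ and slope $s$ then
$$
2\ch_2(\mathcal F)\cdot P^{n-2}\leq \frac{rs^2}{P^n}.
$$
\end{theorem}
\begin{proof} Bogomolov's inequality for nef polarisations, see \cite{Miyaoka87} and
\cite[3.2]{Langer}, says that $(c_1(\mathcal F)^2-2r\ch_2(\mathcal F))\cdot P^{n-2}\geq
0$.  By the Hodge index theorem $c_1(\mathcal F)^2\cdot P^{n-2}\leq (rs)^2/P^n$.
\end{proof}

\begin{theorem}\label{t_stable} Let $(Y,B)$ be a kawamata log terminal pair of dimension
$n$, where $B$ is a $\mathbb Q$-divisor and $K_Y+B$ is ample.

Then every non-zero subsheaf of the reflexive cotangent sheaf $\Omega^{[1]}_Y$ has slope
at most $(K_Y+B)^n/n$ with respect to $K_Y+B$.
\end{theorem}
\begin{proof} Guenancia and Taji \cite[Theorem A]{GT} prove that if $(Y,B)$ is log
canonical and $K_Y+B$ is nef then the orbifold tangent sheaf of $(Y,B)$ is semistable with
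respect to $K_Y+B$.  Its dual is a sheaf of rank $n$ on an adapted Galois cover.  The
first Chern class of the dual is the pullback of $K_Y+B$, and the dual contains the
reflexive pullback of $\Omega_Y^{[1]}$.  A subsheaf of $\Omega_Y^{[1]}$ therefore pulls
back to an invariant subsheaf, to which semistability applies.
\end{proof}

\subsection{Divisors of bounded degree}

The following is standard.

\begin{lemma}\label{l_bounded} Let $X$ be a smooth variety of general type and fix $d$.
Only finitely many prime divisors of degree at most $d$ are not of general type.
\end{lemma}
\begin{proof} If not, such divisors form a dense subset of an irreducible subvariety $Z$
of the Chow variety with $\dim Z>0$.  Over a dense open subset $U$ of $Z$ the universal
family has a simultaneous resolution.  This family covers $X$, so its very general member
is of general type.  By upper semicontinuity of plurigenera every member over $U$ is of
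general type, a contradiction.
\end{proof}

\section{Polar divisors}\label{s_polar}

In this section and the next, $X$, $H$, $\epsilon$, $D$ and $A$ are as in
Theorem~\ref{t_key}.  Let $x_1,\dots,x_k$ be the points where the multiplicity $\mu_i$ of
$D$ is at least $n$.  Let $\pi\colon V\to X$ be the blow up of these points, with
exceptional divisors $E_i$, and put $E=\sum E_i$.  Let $S$ be the strict transform of $D$.
Then
$$
K_V=K_X+(n-1)E\qquad\text{and}\qquad S=D-\sum \mu_iE_i.
$$
The singularities of $S$ are rational and Gorenstein, and so canonical \cite[5.24]{KM}.
Hence $\vol(D)=\vol(S,K_S)$, and $(V,S)$ is purely log terminal by inversion of adjunction
\cite[5.50]{KM}.  Fix a rational number $t$ with
$$
\frac{n-1}n\leq t<1.
$$

We recall a classical construction.  Let $F$ be a reduced divisor on a smooth variety $Z$.
The sheaf $\mathcal D_F$ of differential operators of order at most one on $\cO_Z(F)$ sits
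in an exact sequence
$$
0\longrightarrow \cO_Z\longrightarrow \mathcal D_F\longrightarrow T_Z\longrightarrow 0.
$$
Applying an operator to the section which defines $F$ gives a second exact sequence
$$
0\longrightarrow T_Z(-\log F)\longrightarrow \mathcal D_F\longrightarrow \mathfrak j_F\otimes\cO_Z(F)\longrightarrow 0.
$$
Here the \textit{Jacobian ideal} $\mathfrak j_F$ is generated by a local equation of $F$
and its partial derivatives.  Its zero set is $\Sing F$.

\begin{lemma}\label{l_polar} The following divisors are nef:
\begin{enumerate}
\item $D+H$ on $X$,
\item $M=D+H-\sum(\mu_i-1)E_i=S+H+E$ on $V$, and
\item $K_V+tS+2H$ on $V$.
\end{enumerate}
\end{lemma}
\begin{proof} The bundle $\mathcal D_D(H)$ is an extension of nef bundles, so it is nef.
Let $\Gamma\subset V$ be a curve which is not contained in $E$, with normalisation
$\Gamma'$.  As $\Sing D$ is finite, the ideal $\mathfrak j_D\cO_{\Gamma'}$ defines an
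effective divisor $R$ on $\Gamma'$.  The pullback of $\mathcal D_D(H)$ to $\Gamma'$ has a
quotient line bundle of degree $(D+H)\cdot\Gamma-\deg R$.  Since $\mathfrak j_D\subset
\mathfrak m_{x_i}^{\mu_i-1}$, we get
$$
(D+H)\cdot \Gamma\geq \deg R\geq \sum (\mu_i-1)E_i\cdot \Gamma\geq 0.
$$
This gives (1).  It also gives (2), since $M$ has degree $\mu_i-1$ on a line in $E_i$.

We may write
\begin{equation}\label{e_adjoint}
K_V+tS=K_X-tH+tM+(n-1-t)E.\tag{$*$}
\end{equation}
As $K_X+(2-t)H$ is ample on $X$, the divisor in (3) is non-negative on $\Gamma$.  Its
degree on a line in $E_i$ is $t\mu_i-(n-1)\geq 0$.
\end{proof}

\begin{lemma}\label{l_volume} We have
$$
t^{n-1}A^{n-1}\cdot H\leq \left(1+\frac 2\epsilon\right)^n\vol(V,K_V+tS).
$$
\end{lemma}
\begin{proof} By \eqref{e_adjoint} we have $K_V+tS\succeq tM-H$.  We also have
$K_V+tS\succeq \epsilon H$.  Hence
$$
\left(1+\frac 2\epsilon\right)(K_V+tS)\succeq tM+H.
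$$
The right hand side is nef.  As $H|_E\equiv 0$, its volume is at least
\[
(tM+H)^{n-1}\cdot H=(tA+(1-t)H)^{n-1}\cdot H\geq t^{n-1}A^{n-1}\cdot H.\qedhere
\]
\end{proof}

\section{Bounding the log canonical volume}

The pair $(V,tS)$ is kawamata log terminal and $K_V+tS$ is big.  By \cite{BCHM} it has a
log canonical model $V\dashrightarrow Y$.  This is a birational contraction, and if $B$ is
the pushforward of $tS$ then $(Y,B)$ is kawamata log terminal and $K_Y+B$ is ample.

Pick a common resolution $p\colon W\to V$ and $q\colon W\to Y$ such that $\mathfrak
j_S\cO_W=\cO_W(-J)$ is invertible.  Then
$$
p^*(K_V+tS)=P+N,\qquad\text{where}\qquad P=q^*(K_Y+B)
$$
and $N\geq 0$ is $q$-exceptional.  Every $p$-exceptional divisor is $q$-exceptional.  On
$W$ the symbols $S$, $E$, $H$, $K_X$ and $K_V$ denote pullbacks.  Put
$$
m=P^n,\qquad \delta=S\cdot P^{n-1},\qquad h=H^2\cdot P^{n-2},\qquad e=-E^2\cdot P^{n-2}.
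$$
Note that $m=\vol(V,K_V+tS)$ and $\delta\geq 0$.

Let $T\subset W$ be the intersection of $n-2$ general members of $|lP|$, where $l$ is
sufficiently divisible.  Then $T$ is a smooth irreducible surface of class
$l^{n-2}P^{n-2}$.  It is not contained in any divisor fixed in advance, and both $P|_T$
and $H|_T$ are nef and big.  The divisors $E$ and $J$ lie over finitely many points of
$X$, and $N\cdot P^{n-1}=0$.  So the Hodge index theorem on $T$ gives
$$
e\geq 0,\qquad J^2\cdot P^{n-2}\leq 0\qquad\text{and}\qquad N^2\cdot P^{n-2}\leq 0.
$$

We will bound $-t^2S^2\cdot P^{n-2}$ from below and from above.

\begin{lemma}\label{l_negative} $(N+2H)|_T$ is nef, and $K_V\cdot N\cdot P^{n-2}\geq -2h$.
\end{lemma}
\begin{proof} Let $\Gamma\subset T$ be a curve.  If $\Gamma$ is not contained in the
support of $N$ then $(N+2H)\cdot\Gamma\geq 0$.  Suppose that it is.  The image of the
support of $N$ has codimension at least two in $Y$, so it meets $q(T)$ in a finite set.
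Thus $P\cdot\Gamma=0$, and
$$
(N+2H)\cdot\Gamma=(K_V+tS+2H)\cdot \Gamma\geq 0,
$$
by (3) of \eqref{l_polar}.

As $K_V$ is $\mathbb Q$-effective, so is its restriction to $T$.  Therefore
\[
K_V\cdot N\cdot P^{n-2}\geq -2K_V\cdot H\cdot P^{n-2}=-2K_X\cdot H\cdot P^{n-2}\geq -2h.\qedhere
\]
\end{proof}

\begin{lemma}\label{l_lower} $-t^2S^2\cdot P^{n-2}\geq m-2\delta-5h+(n-1)^2e$.
\end{lemma}
\begin{proof} We have $tS=P+N-K_V$ and $N\cdot P^{n-1}=0$.  In particular $K_V\cdot
P^{n-1}=m-t\delta$.  Expanding the square gives
$$
-t^2S^2\cdot P^{n-2}=m-2t\delta+(-N^2+2K_V\cdot N-K_V^2)\cdot P^{n-2}.
$$
Since $H+K_X$ and $H-K_X$ are nef, $K_X^2\cdot P^{n-2}\leq h$.  Hence
$$
K_V^2\cdot P^{n-2}\leq h-(n-1)^2e.
$$
Now use $N^2\cdot P^{n-2}\leq 0$ and \eqref{l_negative}.
\end{proof}

Let $\mathcal Q$ be the dual of the kernel of the surjection
$$
p^*\mathcal D_S\longrightarrow \cO_W(S-J).
$$
It is a vector bundle of rank $n$.  Over $V-\Sing S$ it is the pullback of
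$\Omega^1_V(\log S)$.

\begin{lemma}\label{l_slopes} We have
$$
2\ch_2(\mathcal Q)\cdot P^{n-2}\leq \frac nm\left(\frac mn+n\delta\right)^2.
$$
\end{lemma}
\begin{proof} There is an open subset $U\subset Y$, whose complement has codimension at
least two, such that $q$ is an isomorphism over $U$ and $p\circ q^{-1}$ identifies $U$
with an open subset of $V-\Sing S$.  Slopes with respect to $P$ may be computed on $U$,
where we have the residue sequence
$$
0\longrightarrow \Omega^1_U\longrightarrow \mathcal Q|_U\longrightarrow \cO_{S\cap U}\longrightarrow 0.
$$
The last term has degree $\delta$ and the first has degree $m-t\delta$.  So $c_1(\mathcal
Q)\cdot P^{n-1}\geq m$, and by \eqref{t_stable} every non-zero subsheaf of $\mathcal Q$
has slope at most $m/n+\delta$.

Let $r_i$ and $s_i$ be the ranks and slopes of the quotients of the Harder--Narasimhan
filtration of $\mathcal Q$.  Then $s_i\leq m/n+\delta$ for every $i$, and $\sum
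r_is_i\geq m$.  It follows that
$$
r_is_i\geq m-(n-r_i)\left(\frac mn+\delta\right)\geq r_i\frac mn-n\delta.
$$
Hence $|s_i|\leq m/n+n\delta$.  Apply \eqref{t_bogomolov} to each quotient and add.
\end{proof}

\begin{lemma}\label{l_upper} We have
$$
-t^2S^2\cdot P^{n-2}\leq \frac nm\left(\frac mn+n\delta\right)^2+(n+2)^2h+(n+1)e.
$$
\end{lemma}
\begin{proof} For the blow up of points we have $c_2(V)=c_2(X)+\frac{n(n-3)}2E^2$, see
\cite[\S 15.4]{Fulton}.  Thus
$$
2\ch_2(T_V)=2\ch_2(T_X)+(n+1)E^2.
$$
As $J$ lies over finitely many points of $V$, we have $S\cdot J\equiv 0$.  So the
definition of $\mathcal Q$ gives
$$
2\ch_2(\mathcal Q)=2\ch_2(T_V)-(S-J)^2\equiv 2\ch_2(T_X)+(n+1)E^2-S^2-J^2.
$$
Since $J^2\cdot P^{n-2}\leq 0$, we get
$$
-S^2\cdot P^{n-2}\leq \bigl(2\ch_2(\mathcal Q)-2\ch_2(T_X)\bigr)\cdot P^{n-2}+(n+1)e.
$$

The bundle $\mathcal F=T_X(H)$ is globally generated, so that $(c_1(\mathcal
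F)^2-c_2(\mathcal F))\cdot T\geq 0$.  Both $c_1(\mathcal F)=nH-K_X$ and
$(n+1)H-c_1(\mathcal F)=H+K_X$ are nef.  Therefore
\begin{align*}
2\ch_2(T_X)\cdot P^{n-2}&=\bigl(2\ch_2(\mathcal F)-2c_1(\mathcal F)\cdot H+nH^2\bigr)\cdot P^{n-2}\\
&\geq -\bigl(c_1(\mathcal F)^2+2c_1(\mathcal F)\cdot H\bigr)\cdot P^{n-2}\\
&\geq -(n+2)^2h.
\end{align*}
Together with \eqref{l_slopes}, this proves the stated bound for $-S^2\cdot P^{n-2}$.  The
bound is non-negative and $0<t<1$, so it also holds for $-t^2S^2\cdot P^{n-2}$.
\end{proof}

\begin{proposition}\label{p_volume} $m\leq 10n^2(\delta+h)$.
\end{proposition}
\begin{proof} We may assume that $\delta\leq m/(10n^2)$.  As $n\geq 3$ we have
$(n-1)^2\geq n+1$.  Since $e\geq 0$, \eqref{l_lower} and \eqref{l_upper} give
\begin{align*}
m&\leq 2\delta+\frac nm\left(\frac mn+n\delta\right)^2+\bigl((n+2)^2+5\bigr)h\\
&\leq \left(\frac 1{5n^2}+\frac{121}{100n}\right)m+4n^2h\\
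&\leq \frac m2+4n^2h.
\end{align*}
Thus $m\leq 8n^2h$.
\end{proof}

\section{Proof of Theorems}

\begin{proof}[Proof of Theorem~\ref{t_key}] $D+H$ is nef by \eqref{l_polar}.  We bound the
two terms on the right of \eqref{p_volume}.

The divisor
$$
A-P=(2H-K_X)+(1-t)D+\sum (t\mu_i-n+1)E_i+N
$$
is $\mathbb Q$-effective.  As $A$, $P$ and $H$ are nef, it follows that $h\leq
A^{n-2}\cdot H^2$.

Let $S'\subset W$ be the strict transform of $S$.  The other components of $p^*S$ are
$q$-exceptional, so that $\delta=S'\cdot P^{n-1}$.  If $S'$ is $q$-exceptional then
$\delta=0$.  If not then $S'$ is not a component of $N$, so that $N|_{S'}\geq 0$.  In both
cases
$$
\delta\leq \vol(S,(K_V+tS)|_S).
$$
Now \eqref{l_volume} and \eqref{p_volume} give
$$
t^{n-1}A^{n-1}\cdot H\leq 10n^2\left(1+\frac 2\epsilon\right)^n\left(\vol(S,(K_V+tS)|_S)+A^{n-2}\cdot H^2\right).
$$
As $t$ tends to one, the volume on the right tends to $\vol(S,K_S)=\vol(D)$.
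\end{proof}

The statements in the introduction are unaffected if we replace $H$ by a multiple.  So
from now on we assume that $H$ and $\epsilon$ are as in Theorem~\ref{t_key}.  Given a
mildly singular prime divisor $D$, we put
$$
a_k(D)=(D+2H)^k\cdot H^{n-k}.
$$
As $D+H$ is nef, $\deg D\leq a_1(D)\leq a_2(D)\leq\dots\leq a_n(D)$.

\begin{proof}[Proof of \eqref{t_main}] The nef classes $\alpha$ with $\alpha\cdot
H^{n-1}=1$ form a compact set, on which $\alpha^{n-1}\cdot H$ is positive by hypothesis.
So there are positive constants $c_0$ and $C_0$, independent of $D$, such that
$$
a_{n-1}(D)\geq c_0a_1(D)^{n-1}\qquad\text{and}\qquad a_{n-2}(D)\leq C_0a_1(D)^{n-2}.
$$
By Theorem~\ref{t_key} there is a constant $C_1$ such that
$$
a_1(D)^{n-1}\leq C_1\left(\vol(D)+a_1(D)^{n-2}\right).
$$
Thus either $a_1(D)\leq 2C_1$ or $a_1(D)^{n-1}\leq 2C_1\vol(D)$.  This gives the
inequality, and finiteness follows from \eqref{l_bounded}.
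\end{proof}

\begin{proof}[Proof of \eqref{t_nodal}] Let $D$ be a prime divisor with at worst isolated
rational singularities.  Then $(X,D)$ is purely log terminal, so $D$ has multiplicity less
than $n$ everywhere.  Hence $D$ is mildly singular and $\vol(D)=\vol(D,K_D)$.  By
\eqref{l_bounded} it suffices to bound $a_{n-1}(D)/(\vol(D)+1)$.

Suppose that this ratio tends to infinity along a sequence $D_1,D_2,\dots$.  Let
$A_i=D_i+2H$ and $\lambda_i=\|A_i\|$, so that $\lambda_i\to\infty$.  Theorem~\ref{t_key}
implies that $a_{n-1}(D_i)=O(a_{n-2}(D_i))$.  Hence
\begin{equation}\label{e_small}
\|A_i^{n-1}\|=O(\lambda_i^{n-2}).\tag{$**$}
\end{equation}
Passing to a subsequence, $A_i/\lambda_i$ tends to a non-zero nef class $\eta$, and
$\eta^{n-1}\equiv 0$.

\textbf{Step 1:} We find nef classes $N_1,\dots,N_r$ such that, for $i$ large,
$$
A_i\equiv\sum_l x_{il}N_l+b_i,
$$
where $x_{il}\geq 0$ and the classes $b_i$ are bounded.

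If $\eta$ satisfies (1) then we may take $b_i=0$.  Suppose that $\eta$ satisfies (2).
Write $A_i\equiv x_i\eta+b_i$, where $b_i$ lies in a fixed complement to $\mathbb R\eta$.
Then $x_i/\lambda_i\to 1$ and $\|b_i\|=o(\lambda_i)$.  As $\eta^{n-1}\equiv 0$,
$$
A_i^{n-1}\equiv(n-1)x_i^{n-2}\eta^{n-2}\cdot b_i+O(\lambda_i^{n-3}\|b_i\|^2).
$$
Multiplication by $\eta^{n-2}$ is injective on the complement.  So for $i$ large
$\|A_i^{n-1}\|$ is at least a fixed positive multiple of $\lambda_i^{n-2}\|b_i\|$.  By
\eqref{e_small} the classes $b_i$ are bounded.

Pass to a subsequence and absorb into $b_i$ those terms whose coefficients stay bounded.
We may then assume that $b_i$ converges and that $x_{il}\to\infty$ for every $l$.

\textbf{Step 2:} We find $c>0$ such that $K_{D_i}-cA_i|_{D_i}$ is pseudo-effective for $i$
large.

Write $K_X\sim_{\mathbb Q}\epsilon H+G$ with $G\geq 0$.  Fix $j$ so large that
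$\frac\epsilon 2H+b_i-b_j$ is ample for all $i\geq j$.  Pick $0<c\leq 1/2$ such that
$\frac\epsilon2H-cb_i$ is ample for all $i$.  Since $D_i=D_j+A_i-A_j$, we have
\begin{multline*}
K_X+D_i-cA_i\equiv G+D_j+\left(\frac\epsilon2H+b_i-b_j\right)+\left(\frac\epsilon2H-cb_i\right)\\
+\sum_l\bigl((1-c)x_{il}-x_{jl}\bigr)N_l.
\end{multline*}
For $i$ large the coefficients in the last sum are positive, and $D_i$ is not a component
of $G+D_j$.  Restricting to $D_i$ and applying adjunction gives the claim.

\textbf{Step 3:} We derive a contradiction.

By Step 2, $\vol(D_i)\geq c^{n-1}A_i^{n-1}\cdot D_i$.  For $0\leq k\leq n-1$ we have
$$
a_{k+1}(D_i)=A_i^k\cdot H^{n-1-k}\cdot D_i+2a_k(D_i)\leq A_i^{n-1}\cdot D_i+2a_k(D_i).
$$
By induction on $k$,
$$
a_{n-1}(D_i)\leq 2^n\left(A_i^{n-1}\cdot D_i+H^n\right)\leq 2^n\left(c^{1-n}\vol(D_i)+H^n\right).
$$
This contradicts the choice of the sequence.
\end{proof}

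\section{Proof of Corollaries}

\begin{proof}[Proof of \eqref{c_three}] A non-zero class $\eta$ is a singular point of the
cubic if and only if $\eta^2\equiv 0$.  The Hessian of $x^3$ at $\eta$ is the form
$(v,w)\mapsto 6\eta\cdot v\cdot w$.  The singular point is an ordinary double point
exactly when the kernel of this form is $\mathbb R\eta$, which is condition (2) of
\eqref{t_nodal}.  Du Val singularities are isolated and rational, so \eqref{t_nodal}
applies.
\end{proof}

\begin{proof}[Proof of \eqref{c_limit}] By \eqref{l_bounded}, $\deg D_i\to\infty$.  So
along a subsequence the nef classes $(D_i+2H)/\deg D_i$ tend to $\eta$, and $\eta$ is nef.
As $\vol(D_i)=0$, Theorem~\ref{t_key} gives
$$
a_{n-1}(D_i)=O\left((\deg D_i)^{n-2}\right).
$$
Dividing by $(\deg D_i)^{n-1}$ and taking the limit, we get $\eta^{n-1}\cdot H=0$.  Hence
$\eta^{n-1}\equiv 0$.
\end{proof}

\end{document}
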